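\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glob}{\mathrm{glob}}
\title{Counting soluble binomial Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often the Hasse principle holds for the equations $ax^k+by^k=1$ with $|a|,|b|\le H$. For $k\ge5$ we prove asymptotic formulae for the numbers of soluble and of locally soluble equations, without using the $abc$-conjecture. With its help we obtain such formulae for $k=4$ as well, and show that only $O(H^{10/9+\eps})$ cubic equations are soluble.
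\end{abstract}

\maketitle

\section{Introduction}
An equation with integer coefficients is called locally soluble if it can be solved in $\RR$ and in every ring $\ZZ_p$. This is necessary for solubility in $\ZZ$, and the \emph{Hasse principle} asserts that it is sufficient. For Thue equations $F(x,y)=h$ one expects the principle to fail almost always. Akhtari and Bhargava \cite{AB} showed that it fails for a positive proportion of the forms $F$ of any degree at least three, and Faye \cite{Faye} has recently counted the forms for which there is a solution of restricted size. Here we study the binomial equations
\begin{equation}\label{thue}
ax^k+by^k=1\qquad(k\ge3).
\end{equation}
Following Dietmann and Marmon \cite{DM}, put
\begin{align*}
N_{k,\loc}(H)&=\#\{a,b\in\ZZ: 0<|a|,|b|\le H\text{ and \eqref{thue} is locally soluble}\},\\
N_{k,\glob}(H)&=\#\{a,b\in\ZZ: 0<|a|,|b|\le H\text{ and \eqref{thue} is soluble in }\ZZ\}.
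\end{align*}
They proved that $N_{k,\glob}(H)/N_{k,\loc}(H)\to0$, assuming the \emph{$abc$-conjecture}. This states that coprime positive integers with $n_1+n_2=n_3$ satisfy $n_3\ll_\eps\prod_{p\mid n_1n_2n_3}p^{1+\eps}$. Their estimates are $N_{k,\loc}(H)\gg(H/\log H)^2$ and, under the conjecture,
\[
N_{3,\glob}(H)\ll H^{47/27+\eps},\qquad N_{k,\glob}(H)\ll H^{1+\eps}\quad(k\ge4).
\]
Formal proofs of the $abc$-conjecture have been announced very recently (see \cite[\S1.3]{Chud}). We have not examined them, and we name the conjecture as a hypothesis wherever it is used. A reader who accepts these proofs may regard all our results as unconditional.

Our main result gives the exact rate at which the Hasse principle holds. Let
\[
\alpha_k=\frac1{\phi(k)}\sum_{r\in(\ZZ/k\ZZ)^*}\frac1{(k,r-1)}.
\]

\begin{thm}\label{ratio}
Let $k\ge5$. Then there is a constant $\gamma_k>0$ such that
\[
\frac{N_{k,\glob}(H)}{N_{k,\loc}(H)}\sim\gamma_k\frac{(\log H)^{2-2\alpha_k}}{H}\qquad(H\to\infty).
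\]
If the $abc$-conjecture holds, then the same is true for $k=4$, and for $k=3$ the ratio is $O(H^{-8/9+\eps})$.
\end{thm}

The denominator is evaluated in Lemma \ref{local}, by adapting the method that Koymans, Paterson, Santens and Shute \cite{KPSS} used for $ax^k+by^k+cz^k=0$. Theorem \ref{ratio} follows from that lemma and the next two theorems, in which
\[
c_k=16\,\frac{\zeta(k-1)}{\zeta(k)}\quad(k\text{ odd}),\qquad c_k=2+4\,\frac{\zeta(k-1)}{\zeta(k)}\quad(k\text{ even}).
\]

\begin{thm}\label{uncond}
For every $k\ge3$ and $\eps>0$ we have
\[
N_{k,\glob}(H)=c_kH+O(H^{9/(2k)+\eps}).
\]
\end{thm}

\begin{thm}\label{cond}
Suppose that the $abc$-conjecture holds. Then for every $\eps>0$ we have
\[
N_{3,\glob}(H)\ll H^{10/9+\eps}\qquad\text{and}\qquad N_{4,\glob}(H)=c_4H+O(H^{3/4+\eps}).
\]
\end{thm}

For $k=3,4$, Theorem \ref{uncond} is only an upper bound, although for $k=3$ it is already stronger than the conditional bound of \cite{DM}. For $k\ge5$ its interest is that it does not depend on the $abc$-conjecture. That conjecture gives $|xy|\ll H^{2/(k-2)+\eps}$, and the asymptotic formula then follows at once from Lemma \ref{reduction}. For $k=3,4$ this bound on $xy$ is not enough. Combining it with the estimate of Reuss \cite[Theorem 1]{Reuss} would give the exponents $25/16$ and $7/8$ in Theorem \ref{cond}. We expect that $N_{3,\glob}(H)\sim c_3H$, but we have not been able to prove this.

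Theorems \ref{uncond} and \ref{cond} are proved in sections \ref{sec:uncond} and \ref{sec:cond}, using tools from section \ref{sec:curves}. We start from the approximate determinant method of Heath-Brown \cite{HB}, which was applied to \eqref{thue} in \cite{DMtwins} and \cite{Reuss}; see \cite{Diao} for recent work on $k=2$. The constant $9/2$ and the resultant argument in Lemma \ref{special} come from the first three of these papers. The method places the solutions on auxiliary curves, and we add three things to it. To reach arbitrarily large solutions we let one degree of the curve be unbounded and exploit vanishing to high order, as in the Thue--Siegel principle (compare Bombieri and Mueller \cite{BM}). We show that on average a curve carries only $O(H^\eps)$ solutions. Finally, for $k=3$ we use Pad\'e approximants to improve on the constant $9/2$.

\section{Local solubility}\label{sec:local}
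In this section $L=\log H$. Put $g(n)=\prod_{p\mid n}(k,p-1)^{-1}$ for square-free $n$, and $g(n)=0$ otherwise. We need two estimates of a standard kind.

\begin{lemma}\label{SD}
We have $\sum_{n\le H}g(n)\ll HL^{\alpha_k-1}$. For fixed $Q,r,f$ with $k\mid Q$ and $(rf,Q)=1$, we have
\[
\sum_{\substack{n\le H,\ (n,f)=1\\ n\equiv r\bmod Q}}g(n)\sim c(Q)HL^{\alpha_k-1}\prod_{p\mid f}\Big(1+\frac{g(p)}p\Big)^{-1},\qquad c(Q)>0.
\]
Moreover, let $C>0$, and let $\chi$ be a Dirichlet character of modulus at most $L^C$ whose conductor does not divide $k$. Then, uniformly for $Y\le H$ and $f\le H^2$,
\begin{equation}\label{SW}
\sum_{n\le Y,\ (n,f)=1}g(n)\chi(n)\ll_C HL^{-C}.
\end{equation}
\end{lemma}
\begin{proof}
For $p\nmid k$ write $g(p)=\sum_{\psi\bmod k}c_\psi\psi(p)$. The principal character has coefficient $\alpha_k$, and the other coefficients have smaller real part. The Dirichlet series of $g\chi$ is $\prod_\psi L(s,\chi\psi)^{c_\psi}$ times an Euler product that converges absolutely for $\Re s>1/2$. Removing the primes dividing $f$ changes the bound for this product by a factor $L^{O(1)}$ in the region $\Re s\ge1-L^{-1/2}$. The assertions now follow from the Selberg--Delange method \cite[Chapter II.5]{Ten}, together with the classical zero-free region and Siegel's theorem.
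\end{proof}

Let $Q_0=\prod_{p\le k^2(k+1)^2}p^{2v_p(k)+2}$. For $d\mid k$, let $\cX_d$ be the set of pairs $(m,\chi)$, where $m\in\NN$ is square-free and coprime to $Q_0$, and $\chi$ is a character modulo $m$ whose component at each prime $p\mid m$ has exact order $d$.

\begin{lemma}\label{bilinear}
Let $d,e$ divide $k$, and exclude the cases $d=e=1$ and $d=e=2$. There are $\delta,C>0$, depending only on $k$, such that for $U,V\ge2$ and $|\alpha_\chi|,|\beta_\psi|\le1$,
\[
\Sigma=\sum_{\substack{(m,\chi)\in\cX_d\\ m\le U}}\ \sum_{\substack{(n,\psi)\in\cX_e\\ n\le V}}\alpha_\chi\beta_\psi\chi(n)\psi(m)\ll\frac{UV(\log UV)^C}{\min(U,V)^\delta}.
\]
\end{lemma}
\begin{proof}
We may suppose that $U\ge V$. Each $\chi$ is the power residue symbol $(\cdot/\mathfrak m)_d$ for an ideal $\mathfrak m$ of $\ZZ[\zeta_d]$ of norm $m$. In particular the sums have $O(U)$ and $O(V)$ terms. The function $\Xi_\psi(\mathfrak m)=(n/\mathfrak m)_d\,\psi(N\mathfrak m)$ is a ray class character whose modulus has finite part $n$ times a fixed power of $k$.

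We claim that $\Xi_\psi\overline{\Xi}_{\psi'}$ is non-principal if $n\ne n'$. If $d\le2$, it is a Dirichlet character, and its component at a prime dividing just one of $n,n'$ is a product of two characters of different orders $d,e$. If $d\ge3$ and the character were principal, then $\QQ(\zeta_d,(n/n')^{1/d})$ would lie in a cyclotomic field. This is impossible, because the real field $\QQ((n/n')^{1/d})$ has degree $d$ and is not normal.

Landau's extension of the P\'olya--Vinogradov inequality \cite{Landau} implies that a non-principal character modulo $\mathfrak f$, summed over the ideals of norm at most $Y$, gives $O(N(\mathfrak f)Y^{1-1/k})$. Apply H\"older's inequality with exponent $\ell=k(2k+1)$ to the sum over $\psi$, multiply out the $\ell$-th power of the sum over $\mathfrak m$, and apply Cauchy's inequality to the resulting sum over ideals. This gives
\[
|\Sigma|^{2\ell}\ll V^{2\ell-2}U^\ell(\log U)^{O(1)}\sum_{\psi,\psi'}\Big|\sum_{N\mathfrak c\le U^\ell}\Xi_\psi\overline{\Xi}_{\psi'}(\mathfrak c)\Big|.
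\]
The terms with $n=n'$ contribute $O(VU^\ell(\log UV)^{O(1)})$ to the last sum. The others contribute $O(V^{2+2k}U^{\ell-\ell/k})=O(VU^\ell)$. So we may take $\delta=1/(2\ell)$.
\end{proof}

\begin{lemma}\label{local}
For every $k\ge3$ there is $C_k>0$ such that
\[
N_{k,\loc}(H)\sim C_kH^2(\log H)^{2\alpha_k-2}.
\]
\end{lemma}
\begin{proof}
Local solubility requires $(a,b)=1$. For $p\nmid Q_0ab$ there is always a solution in $\ZZ_p$ (see \cite[Lemmas 1 and 2]{DM}). If $p\nmid Q_0$ divides one coefficient, then by Hensel's lemma there is a solution exactly when the other is a non-zero $k$-th power modulo $p$.

Write $a=a_0a'$, where $a'$ is the product of the primes $p\nmid Q_0$ with $p\,\|\,a$, and likewise $b=b_0b'$. The sum of $|a_0|^{-2/3}$ over all possible $a_0$ converges. So we may suppose that $|a_0|,|b_0|\le L^9$, with an error $O(H^2L^{-3})$. Fix coprime $a_0,b_0$, and put $Q=Q_0|a_0b_0|$. Solubility in $\RR$, and in $\ZZ_p$ for $p\mid Q$, depends only on the reduced residue classes of $a',b'$ modulo $Q$. Fix a pair of classes for which these conditions hold. There are $O(L^{54})$ choices in all, so errors $O(H^2L^{-60})$ are negligible.

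The remaining conditions, including $(a',b')=1$, have indicator function
\[
g(a')g(b')\sum_{\chi,\psi}\chi(b)\psi(a),
\]
where $\chi,\psi$ are characters modulo $a',b'$ of order dividing $k$. Sorting the primes by the order of the local component, we write $(a',\chi)$ as a product of pairs $(a_d,\chi_d)\in\cX_d$ over $d\mid k$. Similarly $(b',\psi)$ is a product of pairs $(b_e,\psi_e)\in\cX_e$. Let $W$ be a large power of $L$, and split the sum according to which of the $a_d,b_e$ exceed $W$.

The part in which no $a_d$, or no $b_e$, exceeds $W$ is trivially negligible. Suppose that $a_d,b_e>W$ for a pair $d,e$ allowed in Lemma \ref{bilinear}. Fixing the other variables and applying that lemma, we obtain a total $O(H^2L^{O(1)}W^{-\delta})$, which is negligible too. In the remaining parts the only variables exceeding $W$ are $a_j$ and $b_j$, where either $j=1$, or $k$ is even and $j=2$.

In such a part fix everything except $a_j$, which then runs through a residue class modulo $Q$. Put $b''=b'/b_j$ and $\psi''=\prod_{e\ne j}\psi_e$. By quadratic reciprocity the summand is, apart from a coprimality condition, a constant multiple of
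\[
g(a_j)\psi''(a_j)\Big(\frac{a_j}{b''}\Big)^{j-1}.
\]
The character here is primitive modulo $b''$, and $(b'',Q)=1$. Hence the terms with $b''>1$ are negligible by \eqref{SW}. By symmetry, so are those with $a'\ne a_j$. It follows that
\begin{equation}\label{locmain}
N_{k,\loc}(H)=\sum_{a_0,b_0}\ \sum_{\text{classes}}w\sum_{\substack{a'\le H/|a_0|,\ b'\le H/|b_0|\\ (a',b')=1}}g(a')g(b')+O(H^2L^{-3}),
\end{equation}
where $a',b'$ lie in the chosen classes. The weight $w$ is $1$ for odd $k$. For even $k$ it is $1+(\frac b{a'})(\frac a{b'})\in\{0,2\}$, which depends only on $a_0,b_0$ and the classes.

By Lemma \ref{SD}, the contribution of $a_0,b_0$ to \eqref{locmain} is $O(H^2L^{2\alpha_k-2}/|a_0b_0|)$ uniformly. For fixed $a_0,b_0$, M\"obius inversion and the same lemma show that each inner sum is asymptotic to
\[
\frac{c(Q)^2}{|a_0b_0|}\prod_{p\nmid Q}\Big(1-\frac{g(p)^2}{(p+g(p))^2}\Big)H^2L^{2\alpha_k-2}.
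\]
The lemma follows by dominated convergence. The constant is positive, since all terms are non-negative and the term with $a_0=b_0=1$ and $a'\equiv b'\equiv1\pmod{Q_0}$ occurs with $w>0$.
\end{proof}

\section{Auxiliary curves}\label{sec:curves}
From now on a \emph{solution} is a quadruple $(a,b,x,y)\in\NN^4$ with $ax^k-by^k=1$. We attach to it the numbers
\[
s=a/b,\qquad t=y/x,\qquad u=by^k,\qquad\text{so that}\quad s=t^k(1+1/u).
\]
Both fractions are in lowest terms, so $(s,t)$ determines the solution. We first recall two known results.

\begin{lemma}\label{known}
For $a,b\in\NN$ there is at most one pair $(x,y)\in\NN^2$ with $|ax^k-by^k|=1$. It satisfies $\log xy\ll_k(ab)^{O_k(1)}$.
\end{lemma}
\begin{proof}
The first assertion is Bennett's theorem \cite{Bennett}. The second is Baker's bound \cite{Baker} when the form is irreducible. Otherwise the form has a non-constant integral factor that is a multiple of a product of forms $x-\zeta(b/a)^{1/k}y$ with $\zeta^k=1\ne\zeta$. This factor takes the value $\pm1$, so $x\ll_k1$.
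\end{proof}

\begin{lemma}\label{binary}
Let $\Phi$ be an integral binary form of degree at most $C$ with at least two distinct projective zeros, and let $h\ne0$. Suppose that $h$ and the coefficients of $\Phi$ are at most $H^C$ in absolute value. Then $\Phi(p,q)=h$ for only $O_{C,\eps}(H^\eps)$ pairs of integers $|p|,|q|\le H^C$.
\end{lemma}
\begin{proof}
If $\Phi$ has two non-proportional linear factors over $\ZZ$, use the divisor bound. Otherwise it has an irreducible factor with leading coefficient $c$ and an irrational zero $\beta$. The algebraic integer $c(p-\beta q)$ determines $p,q$, and its norm divides a fixed non-zero integer of size $H^{O(1)}$. It therefore generates one of $O(H^{\eps/2})$ ideals. In fields of bounded degree the logarithmic heights of non-torsion units are bounded away from zero. So each ideal has $O((\log H)^{O(1)})$ generators of height $H^{O(1)}$.
\end{proof}

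Let $\eta>0$ be small and let $H$ be large in terms of $\eta$. Implied constants may depend on $k$ and $\eta$, except that those in $O(\eta)$, $O(\sqrt\eta)$ and $O_k(\cdot)$ depend only on $k$. Given
\[
\xi\ge1/k,\qquad 2/k\le\mu\le2,\qquad\tau>0,
\]
put $z=1+k\xi$ and $X=H^{(1+\eta)\xi}$. The \emph{cell} $\cC$ with these parameters is the set of solutions with
\[
H^2/4<ab\le H^2,\qquad H^\xi<\sqrt{xy}\le X,\qquad\tau\le t<\tau(1+H^{-\mu}).
\]
No upper bound is imposed on $\xi$. We may always suppose that $H^{-2/k}\ll\tau\ll H^{2/k}$, since otherwise $\cC$ is empty. Thus $O(H^\mu\log H)$ cells cover the solutions belonging to a given $\xi$.

By a \emph{form} of bidegree $(m,n)$ we mean a polynomial $P(a,b;x,y)$, integral unless stated otherwise, that is homogeneous of degree $m$ in $a,b$ and of degree $n$ in $x,y$. Irreducible forms are understood to be non-constant and irreducible over $\ZZ$. Define
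\[
P^*(U,V)=H^mX^n\tau^{-(km+n)/2}P(s,1;1,t),
\]
where we substitute
\[
t=\tau(1+H^{-\mu}U),\qquad s=t^k(1+3H^{-z}V).
\]
This polynomial has degree at most $km+n$ in $U$ and at most $m$ in $V$. Since $u(u+1)=ab(xy)^k$, a solution in $\cC$ has $u>H^z/3$. It therefore corresponds to a point $(U,V)\in[0,1]^2$, and
\begin{equation}\label{eval}
P(a,b;x,y)=\omega P^*(U,V),\qquad \omega=\Big(\frac{ab\,\tau^k}{H^2s}\Big)^{m/2}\Big(\frac{xy\,\tau}{X^2t}\Big)^{n/2}\in(0,1].
\end{equation}
For $P\ne0$ define $\nu(P)$ by
\[
H^{-\nu(P)}=8^{(k+1)m+n}M(P^*),
\]
where $M$ is the Mahler measure. Then $\nu(PP')=\nu(P)+\nu(P')$, and $\nu\le0$ on non-zero integers. The $\ell^1$-norm of the coefficients satisfies
\begin{equation}\label{mahler}
M(P^*)\le\|P^*\|_1\le2^{(k+1)m+n}M(P^*).
\end{equation}
Hence \emph{a form with $\nu(P)>0$ vanishes on $\cC$}. If also $m,n,z\ll1$, then its coefficients are at most $H^{O(1)}$, as one sees by estimating $P(s,1;1,t)$ on the torus $|s|=|t|=1$.

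The forms of bidegree $(A,B)$ make up a lattice $\cL(A,B)$ of rank $R=(A+1)(B+1)$, which we equip with the Euclidean norm $\|P^*\|_2$. Write its covolume as $H^{-R\bar\nu(A,B)}$. By Minkowski's theorem there is a non-zero $P\in\cL(A,B)$ with
\begin{equation}\label{mink}
\nu(P)\ge\bar\nu(A,B)-O_k\Big(\frac{A+B}{\log H}\Big).
\end{equation}

\begin{lemma}\label{covol}
For all $A,B\ge1$ we have
\begin{equation}\label{generic}
\bar\nu(A,B)\ge\frac23\sqrt{2\mu zAB}-A-(1+\eta)\xi B-\mu-z-O_k\Big(\frac{A+B}{\log H}\Big).
\end{equation}
If $k=3$, $3\mu\le z\le5\mu$ and $A\ll1$, then also
\begin{equation}\label{pade}
\bar\nu(A,A)\ge A\Big(\mu+\frac{2z}9-1-(1+\eta)\xi\Big)-O_k(1).
\end{equation}
\end{lemma}
\begin{proof}
On the monomial basis the powers of $\tau$ have product $1$. The covolume is therefore $(H^AX^B)^R\Delta$, where $\Delta$ is the covolume of the lattice spanned by the $s^it^j$ with $i\le A$ and $j\le B$, after the substitution
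\[
t=1+v,\qquad s=t^k(1+w),\qquad v=H^{-\mu}U,\qquad w=3H^{-z}V.
\]
The coefficient of $U^pV^q$ in $s^it^j$ is at most $2^{kA+B}4^AH^{-p\mu-qz}$. By the Cauchy--Binet formula, $\Delta\le e^{O_k(R(A+B))}H^{-\Sigma}$, where $\Sigma$ is the sum of the $R$ smallest weights $p\mu+qz$ with $p,q\ge0$. At most $(W+\mu+z)^2/(2\mu z)$ pairs have weight at most $W$. Hence
\[
\Sigma\ge\sum_{l\le R}\big(\sqrt{2\mu zl}-\mu-z\big)\ge R\Big(\frac23\sqrt{2\mu zR}-\mu-z\Big),
\]
and \eqref{generic} follows.

For \eqref{pade} we use the polynomials
\begin{align*}
\Pi_0&=t(s+2)-(2s+1),\\
\Pi_1&=s(t^2-5t+10)-(10t^2-5t+1),\\
\Pi_2&=t(5s^2+35s+14)-(14s^2+35s+5).
\end{align*}
For $s=t^3$ they become $(t-1)^3(t+1)$, $(t-1)^5$ and $(t-1)^5(5t^2+11t+5)$, and their $s$-derivatives at $(1,1)$ are non-zero. For $p,q\ge0$ with $p/3+3q/2\le A-3$, the polynomial
\[
f_{p,q}=(t-1)^{p-3\lfloor p/3\rfloor}\,\Pi_0^{\lfloor p/3\rfloor}\,\Pi_1^{\lfloor q/2\rfloor}\,\Pi_2^{\lceil q/2\rceil}
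\]
has degree at most $A$ in each of $s,t$. If $v,w$ are given the weights $1,4$, its part of lowest weight is a non-zero multiple of $v^pw^q$. So the $f_{p,q}$ are linearly independent. If $v,w$ are given the weights $\mu,z$, then every term of $f_{p,q}$ has weight at least $p\mu+qz$, because $3\mu\le z\le5\mu$. Adjoin monomials to obtain $R$ independent lattice vectors. Hadamard's inequality gives $\Delta\ll H^{-\Sigma'}$, where
\[
\Sigma'=\sum_{p/3+3q/2\le A-3}(p\mu+qz)=A^3\Big(\mu+\frac{2z}9\Big)+O_k(A^2).\qedhere
\]
\end{proof}

We next bound the number of solutions on an auxiliary curve.

\begin{lemma}\label{special}
Let $G$ be an irreducible form of bidegree $(m,n)$ with $\nu(G)>0$.
\begin{enumerate}
\item[(i)] If $mn=0$, then $\#\cC\le1$.
\item[(ii)] If $mn\ne0$ and $\nu(G)>\mu$, then $\#\cC\le n+4\mu mn/\nu(G)$.
\item[(iii)] If $n=1$ and $m,z\ll1$, then $\#\cC\ll H^\eta$.
\end{enumerate}
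\end{lemma}
\begin{proof}
(i) The equation $G=0$ determines either $(a,b)$ or $(x,y)$. In the first case use Lemma \ref{known}. In the second, two pairs $(a,b)$ differ by a multiple of $(y^k,x^k)$, so the larger would have $ab>(xy)^k>H^2$.

(ii) Define forms $G_i$ of bidegree $(m,n)$ by
\[
G\big(a(1+T)^k,b;x,y(1+T)\big)=\sum_{i\le km+n}G_i(a,b;x,y)T^i.
\]
Then $G_1=ka\,\partial_aG+y\,\partial_yG$ and $G_i^*=(H^\mu+U)^i\partial_U^iG^*/i!$. By \eqref{eval} and \eqref{mahler} we have $|G_i|\le H^{i\mu-\nu(G)}$ on $\cC$. Thus $G_0,\dots,G_l$ vanish on $\cC$, where $l\ge\nu(G)/(2\mu)$ is the largest integer below $\nu(G)/\mu$. At each solution in $\cC$, both $G$ and $G_1$ therefore vanish to order at least $l$ along the smooth arc $T\mapsto(s(1+T)^k,t(1+T))$. If $G\nmid G_1$, the two curves meet there with multiplicity at least $l$. Their intersection number in $\PP^1\times\PP^1$ is $2mn$, so $\#\cC\le2mn/l$.

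If $G\mid G_1$, then $ki+j$ is the same for all monomials $s^it^j$ of $G(s,1;1,t)$. This leaves at most $n$ values for $s/t^k$, and hence for $u$. Suppose that two solutions in $\cC$ have the same $u$, and that $t/t'=p/q>1$ in lowest terms. Then $(p/q)^k=ab'/(a'b)$, so $(pq)^k\le H^4$ and $q<H^{2/k}$. This gives $t/t'>1+H^{-\mu}$, which is impossible. Hence $\#\cC\le n$.

(iii) By (i) we may suppose that $m\ge1$. Write $G=f_1(a,b)y-f_2(a,b)x$ with coprime forms $f_1,f_2$. At a solution in $\cC$ we have $f_1=cx$ and $f_2=cy$, where the integer $c$ divides the resultant of $f_1,f_2$. There are $O(H^{\eta/2})$ choices for $c$, and
\[
\Phi(a,b):=af_1^k-bf_2^k=c^k.
\]
The greatest common factor of $af_1^k$ and $bf_2^k$ divides $ab$. If it has degree $j$, then these two forms have at most $2m+2-j$ distinct zeros between them. By the Mason--Stothers theorem, the number of distinct zeros of $\Phi$ is at least
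\[
(km+1-j)+2-(2m+2-j)=(k-2)m+1\ge2.
\]
Now apply Lemma \ref{binary}.
\end{proof}

The remaining curves are treated by a variant of the method of Bombieri and Pila \cite{BP}, using smooth parametrisations as in \cite{PW}. For $m,n\ge1$ let $\cL_e=\cL(A-em,B-en)$, a lattice of rank
\[
R_e=\max(A+1-em,0)\max(B+1-en,0),
\]
and put
\[
\sigma=\frac1R\sum_{e\ge1}R_e,\qquad\rho=\frac1R\sum_{e\ge0}\binom{R_e-R_{e+1}}2.
\]

\begin{lemma}\label{curve}
Let $A,B\ll1$. Let $G$ be an irreducible form of bidegree $(m,n)$, with $1\le m\le A$, $1\le n\le B$ and $\nu(G)>0$. If $\lambda\ge0$ and
\[
\bar\nu(A,B)+\rho\lambda\ge\sigma\nu(G)+1,
\]
then $\#\cC\ll H^\lambda$.
\end{lemma}
\begin{proof}
Let $\Delta_e$ be the covolume of $\cL_e$, taken to be $1$ in rank zero. By Gauss's lemma $\cL_e/G\cL_{e+1}$ is a lattice of rank $d_e=R_e-R_{e+1}$. Let $\Delta_e'$ be its covolume in the quotient norm. By \eqref{mahler}, multiplication by $G$ multiplies the norm of every real form of bounded bidegree by a factor $\asymp H^{-\nu(G)}$. Hence $\Delta'_e\asymp H^{\nu(G)R_{e+1}}\Delta_e/\Delta_{e+1}$, and
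\[
\prod_e\Delta'_eH^{-\lambda\binom{d_e}2}\asymp H^{R(\sigma\nu(G)-\bar\nu(A,B)-\rho\lambda)}\le H^{-R}.
\]
So there is an $e$ with $d=d_e\ge1$ and $\Delta'_e\ll H^{\lambda\binom d2-1}$. By Minkowski's second theorem there are $P_1,\dots,P_d\in\cL_e$, linearly independent modulo $G$, and real forms $Q_i\equiv P_i\pmod G$ of the same bidegree, such that $\prod_i\|Q_i^*\|_2\ll\Delta_e'$.

By the Yomdin--Gromov lemma (see \cite{Burguet}), the set $\{G^*=0\}\cap[0,1]^2$ is covered by the images of $C^d$ maps $(0,1)\to[0,1]^2$ whose derivatives up to order $d$ are bounded by $1$. The number of maps is bounded in terms of $d$ and $\deg G^*$. Divide each parameter interval into $O(H^\lambda)$ pieces of length at most $H^{-\lambda}$, and take $d$ solutions $\mathbf x_1,\dots,\mathbf x_d\in\cC$ belonging to one piece. Using \eqref{eval} and forming divided differences, we find that
\[
\det(P_i(\mathbf x_j))=\det(Q_i(\mathbf x_j))\ll H^{-\lambda\binom d2}\prod_i\|Q_i^*\|_2\ll H^{-1}.
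\]
The determinant is an integer, so it vanishes. Hence some non-trivial rational combination of the $P_i$ vanishes at all the solutions in this piece. It is not divisible by $G$, so by B\'ezout's theorem there are $O(1)$ such solutions.
\end{proof}

\section{The number of soluble Thue equations}\label{sec:uncond}
Call an exponent $\theta\ge2/k$ \emph{admissible} if, for every $\eps>0$, there are $O(H^{\theta+\eps})$ solutions with
\begin{equation}\label{large}
H^2/4<ab\le H^2,\qquad xy>H^\theta.
\end{equation}
By Lemma \ref{known} it is enough to check this for large $H$. By the same lemma, all these solutions lie in cells whose parameter $\xi$ is one of $O(\log H)$ numbers $\frac\theta2(1+\eta)^j$ with $j\ge0$. So we may consider one $\xi\ge\theta/2$ at a time.

\begin{lemma}\label{reduction}
If $\theta$ is admissible, then $N_{k,\glob}(H)=c_kH+O(H^{\theta+\eps})$.
\end{lemma}
\begin{proof}
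By dyadic summation there are $O(H^{\theta+\eps})$ solutions with $a,b\le H$ and $xy>H^\theta$. For given coprime $x,y$, the number $u$ runs through one residue class modulo $(xy)^k$. So there are $H/\max(x,y)^k+O(1)$ solutions with these $x,y$ and with $a,b\le H$, and at most two of them have $\min(a,b)=1$. Sum over $xy\le H^\theta$. Completing the series costs $O(H^{1-(k-2)\theta/2})=O(H^\theta)$. Thus the number of solutions with $a,b\le H$ is $S_kH+O(H^{\theta+\eps})$, where
\[
S_k=\sum_{(x,y)=1}\frac1{\max(x,y)^k}=\frac{2\zeta(k-1)}{\zeta(k)}-1,
\]
and $O(H^{\theta+\eps})$ of them have $\min(a,b)=1$. By Lemma \ref{known}, different solutions give different unordered pairs $\{a,b\}$.

Now return to \eqref{thue}. For even $k$, the $4H+O(1)$ equations with $a=1$ or $b=1$ are soluble. Any other soluble equation has $ab<0$ and $xy\ne0$. This gives the constant $4+2S_k$. For odd $k$ the signs of $a,b$ are irrelevant. For positive $a,b$ the equation is then soluble exactly when $\min(a,b)=1$ or $|ax^k-by^k|=1$ for some $x,y\in\NN$. This gives the constant $4(2+2S_k)$.
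\end{proof}

Theorem \ref{uncond} is now a consequence of the following result.

\begin{lemma}\label{main}
For every $k\ge3$ the exponent $\theta=9/(2k)$ is admissible.
\end{lemma}

Fix $\xi\ge\theta/2$, so that $z\ge13/4$. We use cells with
\[
\mu=\kappa^2\theta,\qquad\text{where}\quad\kappa=1+2\eta\quad\text{or}\quad\kappa=21/20.
\]
Choose $B$ large in terms of $k$ and $\eta$ only, and put $A=\lceil Bz/k\rceil$. The first three terms on the right of \eqref{generic} add up to at least $\frac Bk(1+2(\kappa-1)z-\eta z)-1$. For large $B$ and $H$ we deduce from \eqref{mink} and \eqref{generic}, uniformly in $z$, that some non-zero $P\in\cL(A,B)$ satisfies
\begin{equation}\label{margin}
\min\{\nu(P),\ \bar\nu(A,B)-1\}\ge\frac Bk\big(1+2(\kappa-1-\eta)z\big).
\end{equation}
In particular $\nu(P)\ge\frac\eta2(A+Bz/k)$. Since $\nu$ is additive, $P$ has an irreducible factor $G$, of bidegree $(m,n)$ say, with
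\begin{equation}\label{factor}
\nu(G)\ge\frac\eta2\Big(m+\frac{nz}k\Big).
\end{equation}
If $mn=0$ or $\nu(G)>\mu$, then $\#\cC\ll1$ by Lemma \ref{special} and \eqref{factor}, since $n\le B$. Otherwise \eqref{factor} shows that $m,z\ll1$, and so $A\ll1$. We may then apply Lemma \ref{special}(iii), and Lemma \ref{curve} with $\lambda=0$. Comparison with an integral gives
\[
\sigma\le\frac{B+1}n\int_0^1(1-v)(1-rv)\,dv=\frac{B+1}n\Big(\frac12-\frac r6\Big),\qquad r=\min\Big\{1,\frac{m(B+1)}{n(A+1)}\Big\}.
\]
In view of \eqref{margin}, we conclude that $\#\cC\ll H^\eta$ unless $m\ge1$, $n\ge2$, $k\nu(G)\le\frac92\kappa^2$ and
\begin{equation}\label{exceptional}
1+2(\kappa-1-\eta)z\le(1+\eta)\frac{k\nu(G)}n\Big(\frac12-\frac r6\Big).
\end{equation}
In the latter case we call the cell \emph{exceptional}. For $\kappa=21/20$ the left side of \eqref{exceptional} exceeds $1.3$ and the right side is below $1.25$. So there are no exceptional cells of this smaller size.

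Now cover the solutions by cells with $\kappa=1+2\eta$, letting $\tau$ run through the powers of $1+H^{-\mu}$. The cells that are not exceptional contribute $O(H^{\theta+O(\eta)})$. We shall show that there are only $O(H^{4/k}\log H)$ exceptional ones.

For small $\eta$, the inequality \eqref{exceptional} forces $n=2$, $k\nu(G)\ge3.9$ and $r\le0.34$. The last of these gives $z\ge1.4km$. With $d=km+2$ it follows that
\begin{equation}\label{numer}
k\big(m+2\xi+\nu(G)\big)\ge3.8km+1.9\ge2.6d.
\end{equation}
The binary form $f(p,q)=G(q^k,p^k;p,q)$ has degree $d$, and it is non-zero because $n<k$. Put
\[
L_1=\tau^{1/2}p,\qquad L_2=H^\mu\tau^{-1/2}(q-\tau p),\qquad\|(p,q)\|=\max(|L_1|,|L_2|).
\]
Then $f(p,q)=H^{-m}X^{-2}L_1^dG^*(L_2/L_1,0)$, so \eqref{numer} yields
\[
|f(p,q)|\le\big(H^{-2.6/k}\|(p,q)\|\big)^d.
\]
Let $\mathbf v_1,\mathbf v_2\in\ZZ^2$ attain the successive minima of this norm. The form $f$ is non-zero at one of the vectors $j\mathbf v_1+\mathbf v_2$ with $0\le j\le d$, whence $\|\mathbf v_2\|\gg H^{2.6/k}$. The linear forms $L_1,L_2$ have determinant $H^\mu$, so Minkowski's theorem gives $\|\mathbf v_1\|\ll H^{\mu-2.6/k}$, and hence $\|\mathbf v_1\|\le H^{2/k}$. Thus $\mathbf v_1=(p,q)$ satisfies
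\[
|p|\le\tau^{-1/2}H^{2/k},\qquad|q-\tau p|\le\tau^{1/2}H^{2/k-\mu}<\min(1,\tau),
\]
where the last step uses $H^{-2/k}\ll\tau\ll H^{2/k}$. After a change of sign we have $p\ge1$ and $0<q<2\tau p$.

In a range $T\le\tau<2T$, each pair $(p,q)$ arises from $O(T^{-1/2}H^{2/k}/p)$ cells. Summing over $q<4Tp$ and $p\le T^{-1/2}H^{2/k}$ gives $O(H^{4/k})$ cells, and there are $O(\log H)$ ranges. This proves the claim.

Finally, each exceptional cell is covered by $O(H^{0.47/k})$ cells with $\kappa=21/20$, and each of those contains $O(H^\eta)$ solutions. Since $4+0.47<9/2$ and $\eta$ is arbitrarily small, Lemma \ref{main} is proved.

\section{The number of soluble cubic and quartic equations}\label{sec:cond}
By Lemma \ref{reduction}, Theorem \ref{cond} reduces to the next statement.

\begin{lemma}\label{small}
Suppose that the $abc$-conjecture holds. Then $\theta=10/9$ is admissible for $k=3$, and $\theta=3/4$ is admissible for $k=4$.
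\end{lemma}

As in \cite{DM}, the conjecture is used only through the bound $u\ll_\eps(abxy)^{1+\eps}$. Since $u^2\asymp ab(xy)^k$, it allows us to suppose that
\[
\frac\theta2\le\xi\le\frac1{k-2}+\eta.
\]
Thus $8/3\le z\le4+3\eta$ for $k=3$, and $5/2\le z\le3+4\eta$ for $k=4$. Choose $A$ large in terms of $\eta$, and put $B=(k-2)A$. We shall use the constants
\[
\begin{array}{c|ccccc}
k&\theta&\mu_0&\beta&\sigma_0&\rho_0\\ \hline
3&10/9&18/25&45/44&1/6&4/3\\
4&3/4&1/2&3/2&1/4&2
\end{array}
\]
which satisfy
\begin{equation}\label{table}
\mu_0\ge\frac2k,\qquad1\le\beta\le\rho_0,\qquad\mu_0+\frac{\beta(\theta-\mu_0)+\sigma_0\mu_0}{\rho_0}\le\theta.
\end{equation}
The left side of the last inequality is $1.11$ for $k=3$ and $3/4$ for $k=4$.

We first show that for $\mu_0\le\mu\le\theta+\sqrt\eta$ we have
\begin{equation}\label{slope}
\bar\nu(A,B)/A\ge\min\{\mu-\theta,\ \beta(\mu-\theta)\}-O(\eta).
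\end{equation}
In checking this we suppress errors $O(\eta)$. For $k=4$, \eqref{generic} gives the lower bound $\frac43\sqrt{\mu z}-\frac12(z+1)$. This decreases in $z$, so it is at least $\frac43\sqrt{3\mu}-2$. The latter function is concave, exceeds $-3/8$ at $\mu=1/2$, and vanishes at $\mu=3/4$ with derivative $4/3$. This proves \eqref{slope} for $k=4$.

For $k=3$ and $3\mu\le z\le5\mu$, \eqref{pade} gives the lower bound $\mu-z/9-2/3\ge\mu-10/9$. In the other ranges we use \eqref{generic}, which gives
\[
\gamma(\mu,z)=\tfrac23\sqrt{2\mu z}-\tfrac13(z+2).
\]
This is concave in $\mu$ and decreasing in $z$. If $z<3\mu$, then
\[
\gamma(\mu,z)\ge\gamma(\mu,3\mu)=\big(\tfrac23\sqrt6-1\big)\mu-\tfrac23\ge\mu-\tfrac{10}9,
\]
since $\mu\le6/5$. If $z>5\mu$, then $\mu\le4/5$, and it suffices to note that
\[
\gamma(\tfrac{18}{25},4)=-\tfrac25=\beta(\tfrac{18}{25}-\theta),\qquad\gamma(\tfrac45,4)>-\tfrac7{22}=\beta(\tfrac45-\theta).
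\]
This proves \eqref{slope}.

We now let the size of the cells vary. Consider the cells defined by the dyadic conditions $l2^{-j}\le\log t<(l+1)2^{-j}$, so that $1+H^{-\mu}=\exp(2^{-j})$. We keep the $O(\log H)$ values of $j$ for which $\mu_0\le\mu\le\theta+\sqrt\eta$. Call such an interval \emph{good} if $\nu(G)>0$ for some irreducible form $G$ of bidegree $(m,n)$ with $m\le A$ and $n\le B$. By \eqref{mink} and \eqref{slope}, all intervals of the smallest length are good. So the maximal good intervals cover the whole range of $t$, and it is enough to count the solutions in their cells.

Take one of these cells, together with its form $G$. If $mn=0$, $n=1$ or $\nu(G)>\mu$, then $\#\cC\ll H^\eta$ by Lemma \ref{special}. Cells with $O(H^\eta)$ solutions contribute $O(H^{\theta+O(\sqrt\eta)})$ in all, which is acceptable.

Next let $m=1$ and $2\le n<k$, say $G=f_1(x,y)b-f_2(x,y)a$. As in Lemma \ref{special}(iii), we have $f_1=ca$ and $f_2=cb$ for one of $O(H^{\eta/2})$ non-zero integers $c$, and
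\[
\Phi(x,y):=f_1x^k-f_2y^k=c.
\]
If $\Phi$ has two distinct zeros, then $\#\cC\ll H^\eta$ by Lemma \ref{binary}. Otherwise $\Phi$ is proportional to $(px-qy)^{n+k}$ with $p,q\in\ZZ$. The forms $f_1x^k$ and $f_2y^k$ are non-zero and have no monomial in common, so $pq\ne0$ and $n=k-1$. Writing $px/(qy)=x_1/y_1$ in lowest terms, we obtain
\[
u=\frac{f_2y^k}{\Phi}=-\frac1{(x_1-y_1)^{2k-1}}\sum_{i=k}^{2k-1}\binom{2k-1}ix_1^{2k-1-i}(-y_1)^i.
\]
The sum is congruent to $\pm\binom{2k-2}{k-1}y_1^{2k-1}$ modulo $x_1-y_1$. As $u$ is an integer, $x_1-y_1$ divides $\binom{2k-2}{k-1}$. Hence $u$ is the value at $y_1$ of one of $O(1)$ polynomials of degree $2k-1$, which do not depend on the cell. We have $u\le H^{z+O(\eta)}$, and each $u$ belongs to $O(H^\eta)$ solutions by the divisor bound. So all these cells together contain $O(H^{z/(2k-1)+O(\eta)})$ solutions. This is acceptable, since $4/5<10/9$ and $3/7<3/4$.

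There remain the cells with $\nu(G)\le\mu$ and with either $m,n\ge2$, or $m=1$ and $n\ge k$. For these we claim that
\begin{equation}\label{sigmarho}
\sigma\le\sigma_0A+O_k(1),\qquad\rho\ge\rho_0A-O_k(1).
\end{equation}
Put $E=\min(A/m,B/n)$. Then $R_e=0$ for $e>E$, and $R_e\le R(1-e/(E+1))$ otherwise. This and Cauchy's inequality give
\[
\sigma\le\frac{E+1}2,\qquad\rho\ge\frac R{2(E+1)}-\frac12.
\]
For $k=4$ we have $E\le A/2$, and for $k=3$ we have $E\le A/3$ unless $m=n=2$. These bounds imply \eqref{sigmarho}. In the excluded case $R_e=\max(A+1-2e,0)^2$, and direct summation gives $\sigma=A/6+O_k(1)$ and $\rho=4A/3+O_k(1)$.

By \eqref{slope} and \eqref{sigmarho}, Lemma \ref{curve} shows that $\#\cC\ll H^\lambda$ with
\[
\lambda=\frac{\beta\max(\theta-\mu,0)+\sigma_0\nu(G)}{\rho_0}+O(\eta).
\]
If the interval has the largest permitted length, then $\mu=\mu_0+O(1/\log H)$. Since $\nu(G)\le\mu$, the last inequality in \eqref{table} gives $\mu+\lambda\le\theta+O(\eta)$. Otherwise the dyadic parent of the interval is not good, so $\nu(G)\le0$ for the parent. The two versions of $G^*$ differ by a factor $\asymp1$ and by an affine change of $U$ which, like its inverse, has bounded coefficients. Hence $\nu(G)\ll1/\log H$ for the interval itself. As $\beta\le\rho_0$, we obtain $\mu+\lambda\le\theta+O(\sqrt\eta)$.

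For each of the $O(\log H)$ values of $\mu$ there are $O(H^\mu\log H)$ non-empty cells. The remaining cells therefore contain $O(H^{\theta+O(\sqrt\eta)})$ solutions in all. Since $\eta$ is arbitrarily small, Lemma \ref{small} is proved.

\end{document}
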